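# Homeomorphism and diffeomorphism groups of open manifolds of bounded width are strongly distorted

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a non-compact smooth $n$-manifold, and let $G$ be the group of its homeomorphisms, or of its $C^r$ diffeomorphisms, that are isotopic to the identity. For $n\ge4$, we show that $G$ is strongly distorted if and only if it is strongly bounded, and that this happens exactly when the paths in $M$ can be contracted by homotopies of bounded width. Nothing is assumed about the ends of $M$, and the criterion holds whenever $\pi_1(M)$ is finite. For every $M$ with $n\geq 3$, we also show that the quotient of $G$ by its compactly supported part is strongly distorted and that $G$ has the Schreier property. The regularity $r=n+1$ is excluded throughout, as are homeomorphisms in dimension four.

## 1. Introduction

A group $G$ is *strongly distorted* if there are an integer $m$ and a sequence of integers $(w_k)$ with the following property: for each sequence $(g_k)$ in $G$, some set $S\subset G$ of at most $m$ elements satisfies $g_k\in S^{w_k}$ for all $k$. Such a group is *strongly bounded*, meaning that all its length functions are bounded. It also has the *Schreier property*, meaning that each countable subset lies in a finitely generated subgroup [LM].

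Calegari and Freedman [CF] proved strong distortion for the homeomorphism groups of spheres. Among non-compact manifolds, Le Roux and Mann [LM] proved it for the homeomorphism and diffeomorphism groups of $\mathbb R^n$, and Vlamis [V] for the homeomorphism groups of telescoping 2-manifolds. In these non-compact examples, every compact set can be pushed towards infinity and the ends have a repeating structure. We show that in higher dimensions neither feature is needed, and we identify the condition that replaces them.

**Notation.** Throughout, $M$ is a connected, non-compact, smooth manifold without boundary, of dimension $n\ge3$. We fix $r\in\{0,1,\dots,\infty\}$ with
$$r\ne n+1\qquad\text{and}\qquad(n,r)\ne(4,0).$$
We write $G$ for the group of $C^r$ diffeomorphisms of $M$ isotopic to the identity, so that $G=\mathrm{Homeo}_0(M)$ when $r=0$. Isotopies need not have compact support. For open $U\subset M$, the subgroup $G(U)$ consists of the time-one maps of isotopies supported in $U$, and $G_c(U)$ of those with compact support in $U$.

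**Definition 1.1 (Bounded width).** An open cover $\mathcal U$ of $M$ is *admissible* if it is finite and one of its members, denoted $U_\infty$, has compact complement. A homotopy $H\colon Z\times[0,k]\to M$ has *$\mathcal U$-width at most $k$* if each of the sets $H(\{z\}\times[i-1,i])$, for $z\in Z$ and $i=1,\dots,k$, lies in a member of $\mathcal U$.

The manifold $M$ has *bounded width* if for every admissible $\mathcal U$ there is $k$ such that every path $[0,1]\to M$ is freely homotopic to a constant path by a homotopy of $\mathcal U$-width at most $k$.

This is a version of the width of homotopies studied by Calder and Siegel [CS], in which an excursion near infinity counts as a single step. Our main result is the following.

**Theorem 1.** *If $n\ge4$, the following are equivalent.*

1. *$G$ is strongly distorted.*
2. *$G$ is strongly bounded.*
3. *$M$ has bounded width.*

The third condition involves neither $r$ nor the smooth structure. In Section 3 we read it off from the fundamental group in several cases, which gives the next statement.

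**Corollary 1.2.** *Let $n\ge4$.*

1. *If $\pi_1(M)$ is finite, then $G$ is strongly distorted.*
2. *Suppose $M$ is the interior of a compact manifold. If the fundamental group of some boundary component has finite-index image in $\pi_1(M)$, then $G$ is strongly distorted.*
3. *Suppose all loops outside some compact set are null-homotopic in $M$. Then $G$ is strongly distorted if and only if $\pi_1(M)$ is finite.*

For instance, $\mathrm{Diff}^\infty_0(M)$ is strongly distorted when $M$ is an exotic $\mathbb R^4$, a K3 surface with a point removed, or an infinite connected sum of arbitrary simply connected closed $n$-manifolds, $n\geq4$. By contrast, the diffeomorphism group of a closed manifold is never strongly bounded [LM].

Our second theorem applies to every $M$, including those of dimension three. For admissible $\mathcal U$, the *fragmentation norm* $\|g\|_{\mathcal U}$ is the word length of $g$ in the generating set $\bigcup_{U\in\mathcal U}G(U)$.

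**Theorem 2.** *For every $M$ of dimension $n\ge3$:*

1. *$G/G_c(M)$ is strongly distorted.*
2. *$G$ has the Schreier property.*
3. *Every length function on $G$ is bounded above by a multiple of some $\|\cdot\|_{\mathcal U}$.*
4. *$G$ is strongly distorted if and only if it is strongly bounded, if and only if every $\|\cdot\|_{\mathcal U}$ is bounded.*

Le Roux and Mann [LM] proved (2) for interiors of compact manifolds. No continuity is assumed in (3). For the homeomorphism groups of closed manifolds, related statements are due to Mann and Rosendal [MR] and to Vlamis [V2].

We do not obtain a homotopical criterion in dimension three, but we can treat the contractible case, which includes the Whitehead manifold.

**Theorem 3.** *If $M$ is contractible, of any dimension $n\ge3$, then $G$ is strongly distorted.*

### Motivation

The arguments of [LM] and [V] cut a homeomorphism into pieces supported in shells and then translate the shells. A general manifold offers no such translations. It does always have room to translate balls, and we use this in three steps.

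- Each element of $G$ is a product of boundedly many maps supported in disjoint unions of balls (Section 4). These balls depend on the element and may be very large.
- The radial contraction of any ball is a product of $n$ maps supported in thin neighborhoods of arcs (Section 5).
- When $n\ge3$, the arcs arising from different elements can be made disjoint. Their neighborhoods then form a single family of balls that serves a whole sequence, provided the supports of the sequence leave every compact set (Section 6).

What remains is the cost of shrinking arcs that cross a given compact set. When $n\ge4$, homotopies of arcs can be replaced by isotopies, and this cost is measured by width.

### Applications and questions

When $G$ is strongly distorted, every isometric action of $G$ has bounded orbits, and every element of infinite order is arbitrarily distorted. The same conclusions hold for the full group $\mathrm{Diff}^r(M)$ if, in addition, the mapping class group is finite. By Theorem 2(2), $G$ always has uncountable cofinality. See [LM] for these implications.

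Theorem 1 fails for surfaces. The open Möbius band has bounded width, by the proof of Proposition 3.2, but the unbounded quasimorphisms that Böke [B] constructs on $\mathrm{Homeo}_0(\mathbb{RP}^2)$ remain unbounded on its homeomorphism group.

**Question 1.3.** Does bounded width imply strong distortion when $n=3$? What happens for the Poincaré sphere with a point removed?

**Question 1.4.** Do the theorems hold for $(n,r)=(4,0)$? We exclude this case only because we approximate homeomorphisms by diffeomorphisms.

## 2. Preliminaries

### 2.1 Basic notions

Isotopies of a manifold start at the identity. The support of an isotopy is the closure of the set of points that move at some time. The *track* of a set is the union of its images at all times. For a smooth manifold $N$, we write $D(N)$ for the group of time-one maps of compactly supported smooth isotopies. If $\{U_i\}$ is a locally finite family of disjoint open subsets of $M$, then the full product $\prod_iG_c(U_i)$ is a subgroup of $G$.

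A *ball* is a smoothly embedded closed disk of full dimension. A *ball system* is a locally finite family $\mathcal B$ of disjoint balls, and we set $G[\mathcal B]=\prod_{B\in\mathcal B}G_c(\operatorname{int}B)$.

**Lemma 2.1.** *Given an open cover of a smooth $d$-manifold, there are $d+1$ ball systems such that each ball lies in a member of the cover and the interiors of the balls cover the manifold.*

*Proof.* Take a smooth triangulation with each simplex inside a member of the cover. Suppose the interiors of the balls chosen so far cover the $(j-1)$-skeleton. The uncovered part of each $j$-simplex lies in a closed disk in its interior. Thin, disjoint ball neighborhoods of these disks form the next system. ∎

Fix such systems $\mathcal B_0,\dots,\mathcal B_n$ in $M$ and call their members *basic balls*. Let $O_j$ be the union of the interiors of the balls in $\mathcal B_j$, and put
$$\mathcal P=G[\mathcal B_0]\,G[\mathcal B_1]\cdots G[\mathcal B_n].$$
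A subset of $M$ is *small* if it lies in the interior of a basic ball. Sorting factors according to the system involved gives
$$\textstyle\prod_iG_c(U_i)\subset\mathcal P\quad\text{for each locally finite family of disjoint small open sets }U_i.\tag{2.1}$$

### 2.2 Isotopies

Besides transversality and elementary Morse theory, we use four known results. For $r=0$, the first two are due to Edwards and Kirby [EK].

**(E) Extension.** If $h_t$ is an isotopy, $K$ is compact, and $V$ is an open set containing the track of $K$, then some isotopy with compact support in $V$ agrees with $h_t$ on a neighborhood of $K$.

**(F) Fragmentation.** Let $V_0,\dots,V_p$ be an open cover of a manifold and let $K$ be compact. Every $C^r$ diffeomorphism supported in $K$ and close enough to the identity lies in $G_c(V_0)\cdots G_c(V_p)$. Closeness is in the $C^1$ sense if $r\ge1$, and uniform if $r=0$.

**(A) Approximation.** If $n\ne4$, every compactly supported homeomorphism of $\mathbb R^n$ is a uniform limit of compactly supported diffeomorphisms. This is due to Munkres [Mu] for $n\le3$; for $n\geq5$, see Müller [Mü].

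**(C) Commutators.** If $r\ne n+1$, every element of $G_c(\mathbb R^n)$ is a product of two commutators in that group. Perfectness is due to Mather and Thurston [Ma, Th], and the bound to Burago, Ivanov and Polterovich [BIP]; see [LM, Section 4].

By (E), for every compact $K$,
$$G=G_c(M)\,G(M\smallsetminus K).\tag{2.2}$$
Cutting an isotopy into short pieces and applying (F) shows that $G_c(U)$ is generated by the groups $G_c(V)$, where $V$ runs over any open cover of $U$. Hence each $\|\cdot\|_{\mathcal U}$ is finite, and so is a length function.

**Lemma 2.2.** *For open $U\subset M$, we have $G_c(U)=D(U)\,G_c(O_0\cap U)\cdots G_c(O_n\cap U)$.*

*Proof.* By (F), it is enough to approximate $h\in G_c(U)$ by elements of $D(U)$ supported in a fixed compact subset of $U$. For $r\ge1$, this is ordinary smoothing. For $r=0$, write $h$ as a finite product of homeomorphisms supported in interiors of balls, and apply (A) to each factor. An approximating diffeomorphism $f$ of an open ball need not be smoothly isotopic to the identity. In that case, replace it by $ff_1^{-1}$, where $f_1$ is a copy of $f$ rescaled to have tiny support. ∎

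The next lemma is the usual decomposition into shells; compare [LM] and [V].

**Lemma 2.3.** *Let $K$ be compact. Each $h\in G(M\smallsetminus K)$ is a product of two elements, each belonging to a group $\prod_iG_c(U_i)$, where $\{U_i\}$ is a locally finite family in $M$ of disjoint open subsets of $M\smallsetminus K$.*

*Proof.* Let $h_t$ be an isotopy to $h$ supported off $K$, and let $p\colon M\to[0,\infty)$ be proper. The track of $p^{-1}(a)$ is compact and leaves every compact set as $a\to\infty$. So there are levels $a_1<a_2<\cdots\to\infty$ whose tracks have disjoint, locally finite open neighborhoods $V_i\subset M\smallsetminus K$.

By (E), there is an isotopy $f_t$ in $\prod G_c(V_i)$ that agrees with $h_t$ near these levels. The isotopy $f_t^{-1}h_t$ is stationary near the levels and near $K$. It is therefore a product of compactly supported isotopies of the regions into which the levels divide $M\smallsetminus K$. ∎

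## 3. Manifolds of bounded width

### 3.1 Examples

Widths add under concatenation, and a fixed homotopy with compact domain has finite width once time is rescaled. A path in $U_\infty$ can be contracted along itself with width one. If each simplex of a triangulation lies in a member of $\mathcal U$, then simplicial approximation turns any path into an edge path with width one.

**Proposition 3.1.** *If $\pi_1(M)$ is finite, then $M$ has bounded width.*

*Proof.* Admissible covers pull back to admissible covers of the universal cover, and paths lift. So we may assume that $M$ is simply connected.

Given $\mathcal U$, triangulate $M$ as above. Write $M=K\cup E$, where $K$ is a finite connected subcomplex and $E\subset U_\infty$ is a subcomplex. By the Mayer–Vietoris sequence, each component $E'$ of $E$ meets $K$ in a non-empty connected set. In particular, there are finitely many components.

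The space $E'/(E'\cap K)$ is the quotient of $M$ by a connected subcomplex, so it is simply connected. Thus $\pi_1(E')$ is normally generated by the image of $\pi_1(E'\cap K)$. For each $E'$, fix a vertex $x\in E'\cap K$ and a null-homotopy in $M$, relative to $x$, of the 1-skeleton of $E'\cap K$.

Let $\alpha$ be an edge path. If it misses $K$, it lies in $U_\infty$ and we are done. Otherwise, after a homotopy of width one, it begins and ends in $K$. Each excursion of $\alpha$ out of $K$ lies in some $E'$. It is homotopic in $E'$, relative to its endpoints, to a concatenation
$$a\,(w_1c_1w_1^{-1})\cdots(w_lc_lw_l^{-1})\,b,$$
where $a$ and $b$ are edge paths in $E'\cap K$, the $c_j$ are edge loops at $x$ in $E'\cap K$, and the $w_j$ are loops in $E'$.

Now perform four homotopies, each on all excursions at once.

1. Put the excursions in this form. This has width one.
2. Contract all the $c_j$ using the fixed null-homotopies.
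3. Cancel each $w_j$ against $w_j^{-1}$ inside $E'$. This has width one.
4. The path now lies in the 1-skeleton of $K$. Contract it using a fixed null-homotopy of that graph.

The total width is bounded independently of $\alpha$. ∎

**Proposition 3.2.** *Let $M$ be the interior of a compact manifold $W$ with a boundary component $\partial_0W$ such that $\pi_1(\partial_0W)$ has finite-index image. Then $M$ has bounded width.*

*Proof.* Given $\mathcal U$, identify $M$ with $W\cup(\partial W\times[0,\infty))$ so that the collar lies in $U_\infty$. With width two, any path can be moved into $W$ and then into the 1-skeleton of a fixed triangulation.

Lift the path to the finite cover of $W$ corresponding to the image of $\pi_1(\partial_0W)$. One boundary component of this cover carries its whole fundamental group. So a fixed homotopy moves the lifted 1-skeleton into that component. Projecting this homotopy moves the path into $U_\infty$ with bounded width. ∎

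**Proposition 3.3.** *Suppose $M$ has bounded width and $K$ is compact. Then the quotient $\Gamma$ of $\pi_1(M)$ by the normal closure of the loops in $M\smallsetminus K$ is finite.*

*Proof.* Let $K'$ be a compact submanifold containing $K$ in its interior. Let $\mathcal U$ consist of $M\smallsetminus K'$ and the interiors of finitely many balls covering $K'$. These balls, and the finitely many components of $\overline{M\smallsetminus K'}$, lift homeomorphically to the $\Gamma$-cover of $M$.

Each lift meets only finitely many others. For lifts of balls this follows from compactness, and for the remaining lifts it then follows by equivariance.

Join two points of the cover by a path, contract the projected path with width at most $k$, and lift the homotopy. The tracks of the two endpoints give a chain of at most $2k$ lifts joining the points. Hence there are finitely many lifts, and $\Gamma$ is finite. ∎

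Corollary 1.2 follows from these three propositions and Theorem 1.

### 3.2 Moving arcs

**Lemma 3.4.** *If every $\|\cdot\|_{\mathcal U}$ is bounded, then $M$ has bounded width.*

*Proof.* Suppose $\|\cdot\|_{\mathcal U}\le l$. Since $n\ge3$, a homotopy of width one turns any path into a smooth embedded arc. Shrinking the arc along itself and using (E), we find $g\in G$ that carries it into a ball inside a member of $\mathcal U$.

Write $g=g_l\cdots g_1$ with $g_i\in G(U_i)$ and $U_i\in\mathcal U$. In the isotopy to $g_i$, each track is a point or lies in $U_i$. Concatenating these isotopies and then contracting inside the ball gives total width at most $l+2$. ∎

**Lemma 3.5.** *Suppose that either $n\ge4$ and $M$ has bounded width, or $n=3$ and every compact subset of $M$ lies in a handlebody. Then for each admissible $\mathcal U$ there is $C$ with the following property. For any finite union $Z$ of disjoint smooth compact arcs, some $u\in G$ with $\|u\|_{\mathcal U}\le C$ carries each component of $Z$ into a member of $\mathcal U$.*

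*Proof.* Write $\mathcal U=\{U_1,\dots,U_p\}$.

*The case $n\ge4$.* Let $H\colon Z\times[0,k]\to M$ be a homotopy of width at most $k$ from the inclusion to a locally constant map, with $k$ independent of $Z$. For each $i$, the sets $\{z: H(\{z\}\times[i-1,i])\subset U_j\}$ form an open cover of $Z$. Choose a subordinate partition of unity $\lambda_{i1},\dots,\lambda_{ip}$, and consider the maps
$$z\longmapsto H\bigl(z,\ i-1+\lambda_{i1}(z)+\dots+\lambda_{ij}(z)\bigr).$$
Listing them in order, starting with the inclusion, gives maps $\alpha_0,\dots,\alpha_{kp}$. Consecutive maps $\alpha_{l-1},\alpha_l$ are joined by a homotopy $F_t$ that is stationary outside a compact set $Z_l$, and whose tracks over $Z_l$ lie in a single member $V_l$ of $\mathcal U$.

We claim that $\alpha_l$ is a uniform limit of maps $u\alpha_0$ with $u\in D(V_l)\cdots D(V_1)$. By induction, let $\alpha$ be such an approximation to $\alpha_{l-1}$; it is a smooth embedding. Embed $M$ in Euclidean space with a neighborhood retraction $\pi$. If the approximation is close enough, the homotopy $\pi(F_t+\alpha-\alpha_{l-1})$ starts at $\alpha$, ends near $\alpha_l$, is stationary outside $Z_l$, and keeps $Z_l$ in $V_l$.

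A generic one-parameter family of maps from a 1-manifold to a manifold of dimension at least four consists of embeddings. So a small perturbation over a small neighborhood of $Z_l$ makes this homotopy a smooth isotopy of embeddings, starting at $\alpha$, whose moving part stays in a compact subset of $V_l$. Extend its velocity to a vector field on $M$ and cut it off inside $V_l$. This realizes the isotopy by an element of $D(V_l)$ and proves the claim.

Since $\alpha_{kp}$ is locally constant, we may take $C=kp$.

*The case $n=3$.* Fix a handlebody $Y\supset M\smallsetminus U_\infty$, consisting of a ball $B$ and 1-handles $\mathbb D^2\times[-1,1]$. Enlarge $B$ slightly to a ball $B^+$. Enlarge the handles to disjoint cylinders $2\mathbb D^2\times[-2,2]$, each meeting $B$ exactly where the last coordinate $t$ satisfies $|t|\ge1$. Each of these finitely many cells is carried into a member of $\mathcal U$ by a fixed element of $G$. So $\|\cdot\|_{\mathcal U}$ is bounded on the groups $G_c$ of their interiors.

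Perturb $Z$ off the center of $B$, and push it radially out of $B$ within $B^+$. Then perturb it off the axes of the cylinders, and push it radially out of the handles, preserving $t$. Each perturbation has norm at most $p$ by (F), and the resulting arcs lie in $M\smallsetminus Y\subset U_\infty$. ∎

## 4. Fragmentation into balls

Everything in this section is smooth. For $h\in D(N)$, let $\nu_N(h)$ be the least number of factors needed to write $h$ as a product of elements of groups $\prod_{B\in\mathcal B}D(\operatorname{int}B)$, where $\mathcal B$ ranges over all finite ball systems in $N$.

This length function is invariant under conjugation by any diffeomorphism of $N$, and it can only decrease when $N$ is enlarged. By Lemma 2.1 and (F), it is at most $n+1$ on elements that are supported in a given compact set and sufficiently $C^1$-close to the identity.

**Proposition 4.1.** *If $\dim N=n\ge3$, then $\nu_N\le10n+22$.*

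Bounds of this kind are due to Burago, Ivanov and Polterovich [BIP] in dimension three, to Tsuboi [T1, T2] for closed manifolds, and to Fukui, Rybicki and Yagasaki [FRY] for open ones. We need a constant independent of $N$ in all dimensions, including four, so we give a proof. It follows their scheme of general position and displacement. The middle dimension is handled by reordering finger and Whitney moves, a device familiar from 4-manifold topology [FQ].

### 4.1 Finger moves

Put $m=\lfloor n/2\rfloor$. Let $A$ and $B$ be disjoint, properly embedded $m$-dimensional submanifolds of an $n$-manifold $W$. Let $P$ and $Q$ be the groups of time-one maps of compactly supported isotopies that preserve $A$ and $B$, respectively. Call $h\in D(W)$ *generic* if $hA$ is transverse to $B$, and write $h\sim h'$ if $h'\in QhP$.

If $n$ is even, use coordinates $(u,v,x,y)\in\mathbb R^{m-1}\times\mathbb R^{m-1}\times\mathbb R\times\mathbb R$ on $\mathbb R^n$. If $n$ is odd, take $u,v\in\mathbb R^m$ and omit $x$ everywhere. Let
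$$A_0=\{v=0,\ y=1\},\qquad B_0=\{u=0,\ y=0\}.$$
A *model finger* is an element $b_0\in D(\mathbb R^n)$ taking $A_0$ to a graph $\{v=0,\ y=\varphi(u,x)\}$. We require that $\varphi(0)<0$ if $n$ is odd, and that $\varphi(0,\cdot)$ has exactly two zeros, both simple, if $n$ is even. Set
$$\gamma=\{u=v=0,\ x=0,\ 0\le y\le1\},\qquad \Delta=\{u=v=0,\ \varphi(0,x)\le y\le0\}.$$
Thus $\gamma$ is an arc, while $\Delta$ is an arc for odd $n$ and a bigon for even $n$.

A *finger* at a generic $h$ is a map $eb_0e^{-1}$, extended by the identity, where the chart $e\colon\mathbb R^n\to W$ satisfies $e^{-1}(hA)=A_0$ and $e^{-1}(B)=B_0$. A *finger system* at $h$ is a finite product $\beta$ of fingers with disjoint charts. Then $\beta h$ is generic and $\nu_W(\beta)\le1$.

**Lemma 4.2.** *Each generic $h$ is joined to the identity by a finite sequence of generic elements in which consecutive terms are equivalent, or one is obtained from the other by applying a finger.*

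*Proof.* First, a smooth path $h_t$ of generic elements stays in one equivalence class. Indeed, by transversality and a partition of unity, its generating field is a sum $X'_t+X''_t$ of compactly supported fields, with $X'_t$ tangent to $B$ and $X''_t$ tangent to $h_tA$. The flow $q_t$ of $X'_t$ preserves $B$ and carries $h_0A$ to $h_tA$. Hence $h_t\in q_th_0P$.

Now take an isotopy $h_t$ from the identity to $h$. After a perturbation relative to the endpoints, the map $(a,t)\mapsto h_t(a)$ on $A\times[0,1]$ is transverse to $B$. The preimage of $B$ is compact. If $n$ is odd, it is a finite set, and we arrange that its points occur at distinct times. If $n$ is even, it is a 1-manifold, and we arrange that $t$ is a Morse function on it with distinct critical values. So $h_t$ is generic except at finitely many times, and at each of these transversality fails at a single point $o$.

Consider one such time and call it $0$. Choose coordinates at $o$ in which $B=B_0$ and $h_tA$ is a graph $v=V(u,x,t)$, $y=Y(u,x,t)$. Replace $v$ by $v-V(u,x,t)$ and $y$ by $y-Y(u,x,t)+Y(0,x,t)$; these changes preserve $B_0$. For even $n$, apply the Morse lemma with a parameter to $Y(0,x,t)$. After reparametrizing time, and possibly reversing $t$ or $y$, we obtain
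$$h_tA=\{v=0,\ y=x^2-t\}\quad\text{near }o.$$
These coordinates depend on $t$. Multiplying $h_t$ by a path in $Q$ removes that dependence.

Let $X_t$ generate $h_t$. Let $\chi$ be a cutoff function that equals $1$ near $o$ and is supported in a small coordinate box. Let $h^\lambda$ be the result of flowing $h_{-\delta}$ along $(1-\lambda)X_t-\lambda\chi\partial_y$ for $-\delta\le t\le\delta$.

For small $\delta$ and all $\lambda\in[0,1]$, the submanifold $h^\lambda A$ coincides with $h_\delta A$ in a fixed neighborhood of $o$. Elsewhere it is $C^1$-close to $h_0A$, and so is transverse to $B$. Thus every $h^\lambda$ is generic. Hence $h_\delta\sim bh_{-\delta}$, where $b$ is the time-$2\delta$ map of $-\chi\partial_y$.

Finally, identify the box with $\mathbb R^n$ by stretching the coordinates $u,v,x$ and then reparametrizing each $y$-segment so that $0\mapsto0$ and $x^2+\delta\mapsto1$. This exhibits $b$ as a finger at $h_{-\delta}$. ∎

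**Lemma 4.3.** *Each generic $h$ lies in $\beta_2^{-1}Q\beta_1P$ for some $\beta_1,\beta_2$ with $\nu_W(\beta_i)\le1$.*

*Proof.* Write $h\preceq h'$ if $h'\sim\beta h$ for some finger system $\beta$ at $h$, possibly empty. This depends only on equivalence classes, because $q\beta q^{-1}$ is a finger system at $qhp$ for $q\in Q$ and $p\in P$.

Call a compactly supported isotopy an *$h$-isotopy* if it preserves both $hA$ and $B$. Its time-one map $k$ lies in $Q\cap hPh^{-1}$. So replacing a system $\beta$ at $h$ by $k\beta k^{-1}$ does not change the class of $\beta h$. We record four facts about a finger $b$ at $h$.

(a) *Its chart can be replaced by a relatively compact part of itself.* Take a large open box and stretch it coordinatewise onto $\mathbb R^n$.

(b) *The smaller chart can be moved into any neighborhood of $\gamma$ by an $h$-isotopy supported in the original chart.* Contract $u,v,x$ towards $0$ and $y$ towards $[0,1]$, and cut off the generating field.

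(c) *The closure of the smaller chart can be moved into any neighborhood of $\Delta$ by a $bh$-isotopy supported in the original chart.* In the coordinate $y'=y-\varphi(u,x)+\varphi(0,x)$, the two sheets are $\{v=0,\ y'=\varphi(0,x)\}$ and $\{u=0,\ y'=0\}$. Contract $u$ and $v$ towards $0$. For odd $n$, contract the $y'$-line towards $\Delta$. For even $n$, contract the $(x,y')$-plane towards the bigon, preserving the two curves that bound it. Again cut off the generating field.

(d) *The arcs $\gamma$ of a system at $h$ can be moved off those of another system at $h$ by an $h$-isotopy. The arcs of a system at $\beta h$ can be moved off the sets $\Delta$ of $\beta$ by a $\beta h$-isotopy.* The sets to be avoided meet each sheet in dimension less than $m$, so the endpoints of the arcs can be slid off them. They have dimension at most $n-2$, so general position in the complement of the sheets deals with the rest of each arc.

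The relation $\preceq$ is transitive. To see this, let $\beta$ be a system at $h$ and $\beta'$ a system at $\beta h$. By (d), we may assume that the arcs of $\beta'$ miss the sets $\Delta$ of $\beta$. Conjugating $\beta'$ by the inverses of isotopies from (c), we may assume that its arcs miss the closures of the smaller charts of $\beta$. By (b), we may then assume that its charts do too. Now $\beta'\beta$ is a finger system at $h$.

Next, let $\beta$ and $\beta'$ be two systems at $h$. By (d) and (b), we may assume that their charts are disjoint. Then $\beta\beta'h=\beta'\beta h$ is a common upper bound for $\beta h$ and $\beta'h$.

These two properties imply that having a common upper bound is an equivalence relation. By Lemma 4.2, it relates each generic $h$ to the identity. So $\beta_2h\sim\beta_1$ for some finger systems $\beta_1$ and $\beta_2$. ∎

### 4.2 Proof of Proposition 4.1

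We use general position in the following form. Let $Z$ be compact, and choose compactly supported vector fields $X_1,\dots,X_p$ spanning the tangent spaces along $Z$. Let $\sigma_s$ be the time-one map of $\sum s_iX_i$. For each $z\in Z$, the map $s\mapsto\sigma_s(z)$ is a submersion near $0$, uniformly in $z$. Suppose $Z$ and $Y$ are covered by smooth images of finitely many manifolds of dimension at most $a$ and $b$, respectively, with $a+b<n$. Then Sard's theorem gives $\sigma_s(Z)\cap Y=\varnothing$ for almost every small $s$.

Each isotopy under consideration has compact support, so we may assume that $N$ is the interior of a compact manifold. Choose a self-indexing Morse function $f$ on that manifold, equal to $n+1$ on the boundary. Let $\phi_t$ be a descending gradient flow, slowed down near the boundary so that it is complete on $N$. Let $N_i$ be the open set of points that flow into $\{f<i+\frac12\}$, and put $j=n-m$. We have the following.

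- The closed set $Y=N\smallsetminus N_j$ is a finite union of stable manifolds of dimension at most $m-1$.
- The set $A=N_j\smallsetminus N_{j-1}$ is a finite disjoint union of copies of $\mathbb R^m$, properly embedded in $N_j$.
- The set $L=\bigcap_{t\ge0}\phi_t(\{f\le j-\frac12\})$ is compact, and is a finite union of unstable manifolds of dimension at most $j-1<n/2$. The flow carries any compact subset of $N_{j-1}$ into any neighborhood of $L$.

**Step 1: $\nu_{N_{j-1}}\le2n+3$.** Let $h\in D(N_{j-1})$. Write $h=f_1\cdots f_k$, where $f_i\in D(\operatorname{int}B_i)$ for balls $B_i\subset N_{j-1}$.

Since $\sigma_s^i=\sigma_{is}$, general position in $N_{j-1}$ gives $\sigma$ with $\nu_{N_{j-1}}(\sigma)\le n+1$ and $\sigma^i(L)\cap L=\varnothing$ for $1\le i\le k$. Choose a neighborhood $V$ of $L$ such that $V,\sigma V,\dots,\sigma^kV$ are disjoint. After conjugating $h$ by the flow, all the $B_i$ lie in $V$. Put
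$$\Phi=\prod_{i=0}^{k-1}\sigma^i(f_1\cdots f_{k-i})\sigma^{-i},\qquad F=\prod_{i=1}^{k}\sigma^if_{k-i+1}\sigma^{-i}.$$
Comparing the two sides on each $\sigma^iV$ shows that $(\Phi^{-1}\sigma\Phi)\sigma^{-1}=h^{-1}F$. The factors of $F$ are supported in disjoint balls, so $\nu_{N_{j-1}}(h)\le1+2(n+1)$.

**Step 2: $\nu_{N_j}\le5n+11$.** Put $W=N_j$. A tubular neighborhood $T$ of $A$ is a finite disjoint union of copies of $\mathbb R^n$. Let $B$ be a nearby parallel copy of $A$, so that some diffeomorphism of $W$ carries $A$ to $B$.

Given an element of $P$, cut off the generating field of its isotopy inside $T$, leaving it unchanged near $A$. This shows that $P\subset D(T)\,D(W\smallsetminus A)$. Since $W\smallsetminus A=N_{j-1}$, Step 1 gives $\nu_W\le2n+4$ on $P$. The same bound holds on the conjugate group $Q$.

By Lemma 4.3, generic elements have $\nu_W\le4n+10$. Every element becomes generic after a perturbation costing at most $n+1$.

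**Step 3.** Let $h_t$ be an isotopy of $N$ with compact support $K$. The track $Z$ of $Y\cap K$ is compact, and is covered by smooth images of finitely many manifolds of dimension at most $m$. Since $m+(m-1)<n$, some diffeomorphism $\sigma$ carries $Z$ into $N_j$.

Cut off the generating field of $h_t$ inside $\sigma^{-1}(N_j)$, leaving it unchanged near $Z$. The resulting isotopy $g_t$ has compact support in $K\cap\sigma^{-1}(N_j)$ and agrees with $h_t$ near $Y\cap K$. So $g_t^{-1}h_t$ has compact support in $N_j$. Applying Step 2 to both isotopies gives $\nu_N(h_1)\le10n+22$. ∎

## 5. From balls to arcs

A *tube* is a smooth embedding $e\colon\mathbb D^{n-1}\times[0,1]\to M$ whose cross-sections $e(\mathbb D^{n-1}\times\{t\})$ are all small. There is no restriction on its length. (The word has a different meaning in [V].) A *core* of the tube is an arc $e(\{z\}\times[0,1])$ with $z\in\operatorname{int}\mathbb D^{n-1}$.

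An element of $G$ is *tubular* if it lies in $\prod_iG_c(\operatorname{int}T_i)$ for a locally finite family of disjoint tubes $T_i$. We regard this family as part of the data.

**Lemma 5.1.** *Let $\mathcal C$ be any ball system. Each $f\in G[\mathcal C]$ is a product of $2n$ tubular elements and one element of $\mathcal P$. The tubes lie in the balls of $\mathcal C$, with finitely many in each ball.*

*Proof.* We work in all the balls simultaneously, identifying each with $\mathbb D^n$. Choose $b<1$ so that the isotopy defining $f$ there is supported in $b\mathbb D^n$. Choose $a>0$ with $2a<b$ so that $2a\mathbb D^n$ is small. Let $X$ be a radial vector field, compactly supported in $\{a<|x|<1\}$, whose time-one map $c$ carries $b\mathbb D^n$ into the interior of $2a\mathbb D^n$. By (2.1), $cfc^{-1}\in\mathcal P$.

By Lemma 2.1, the sphere $\mathbb S^{n-1}$ is covered by the interiors of the disks in $n$ finite families, each consisting of disjoint disks. We take the disks $E$ so tiny that $tE$ is small for every $t\in[a,1]$. Then each set $\bigcup_{t\in[a,1]}tE$ is a tube.

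Choose a smooth partition of unity $\lambda_1,\dots,\lambda_n$ on the sphere, with $\lambda_i$ supported in the interiors of the disks of the $i$th family. Let $c_i$ be the time-one map of $\lambda_i(x/|x|)X$. Each $c_i$ is tubular. The functions $\lambda_i(x/|x|)$ are constant along the orbits of $X$, so $c=c_1\cdots c_n$. Now write $f=c^{-1}(cfc^{-1})c$. ∎

The next lemma says that a tube can be made arbitrarily thin at bounded cost.

**Lemma 5.2.** *Let $f$ be tubular. For each of its tubes $T_i$, choose a core and an open neighborhood $V_i$ of that core. Then there is $\theta$, with $\theta^{\pm1}\in\mathcal P^2$, such that*
$$\theta f\theta^{-1}\in\textstyle\prod_iG_c(V_i\cap\operatorname{int}T_i).$$

*Proof.* We work in all the tubes simultaneously. In $T_i$, the isotopy defining $f$ is supported in $E\times J$ for compact sets $E\subset\operatorname{int}\mathbb D^{n-1}$ and $J\subset(0,1)$. Choose a compactly supported flow $\psi_s$ on $\operatorname{int}\mathbb D^{n-1}$ that contracts $E$ towards the chosen core, so that $\psi_1(E)\times J\subset V_i$.

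Every sufficiently short segment $\mathbb D^{n-1}\times I$ of the tube is small. Choose smooth functions $\rho_1,\rho_2$ on $(0,1)$ with $\rho_1+\rho_2=1$ on $J$, each compactly supported in a finite disjoint union of such short open intervals $I$. Put
$$\theta_l(z,t)=(\psi_{\rho_l(t)}(z),\,t),\qquad l=1,2.$$
By (2.1), $\theta_l^{\pm1}\in\mathcal P$. The product $\theta=\theta_1\theta_2$ carries $E\times J$ into $V_i$. ∎

**Proposition 5.3.** *There is $C_0$, depending only on $n$, such that the following holds for every compact $K$. Each $g\in G(M\smallsetminus K)$ is a product of at most $C_0$ factors, each of which lies in $\mathcal P$ or is tubular with tubes in $M\smallsetminus K$. Each $g\in G_c(M)$ has such a factorization, for $K=\varnothing$, with finitely many tubes.*

*Proof.* By Lemma 2.3, it is enough to factor an element of $\prod_iG_c(U_i)$, where the $U_i\subset M\smallsetminus K$ are disjoint and locally finite. Apply Lemma 2.2 and Proposition 4.1 in each $U_i$, and multiply corresponding factors over all $i$. This gives one factor in $\mathcal P$, together with $10n+22$ factors in groups $G[\mathcal C]$, where each $\mathcal C$ is a ball system whose balls miss $K$. Apply Lemma 5.1 to the latter factors.

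For $g\in G_c(M)$, use the single open set $M$. The ball systems given by Proposition 4.1 are then finite. ∎

## 6. Strong distortion

We begin with sequences supported in one ball system. The commutator construction below is that of Le Roux and Mann [LM]; it is also used in [V].

**Lemma 6.1.** *Let $\mathcal B$ be a ball system and $(g_k)_{k\ge1}$ a sequence in $G[\mathcal B]$. There are six elements of $G$ such that each $g_k$ is a word of length at most $16k+8$ in these elements and their inverses.*

*Proof.* Exhaust $M$ by compact sets $K_l$ whose complements have no relatively compact components. Join the center of each ball to infinity by a proper ray, which we choose to avoid every $K_l$ that does not contain this center. These rays form a locally finite family. Since $n\ge3$, we may take them to be smooth, embedded and disjoint.

Thickening the rays gives a locally finite family of disjoint, properly embedded half-spaces. Identify each with $\{x_n\ge-3\}\subset\mathbb R^n$, with the center of the corresponding ball at the origin. After conjugating the whole sequence by one element that shrinks the balls, we may assume that each ball lies in the unit ball of its half-space.

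Let $\rho$ be a smooth function vanishing on $(-\infty,-2]$ and equal to $3$ on $[-1,\infty)$. Define $\sigma,\tau\in G$ on each half-space by
$$\sigma(x)=x+\rho(x_n)e_1,\qquad\tau(x)=x+\rho(x_n)e_2,$$
and as the identity elsewhere. The balls $B$, $\sigma^kB$ and $\tau^kB$, for $B\in\mathcal B$ and $k\in\mathbb Z\smallsetminus\{0\}$, together form a ball system.

Applying (C) in every ball, write $g_k=[a_k,b_k][a'_k,b'_k]$ in $G[\mathcal B]$. The products
$$a=\prod_{k\ge1}\sigma^ka_k\sigma^{-k},\qquad b=\prod_{k\ge1}\tau^kb_k\tau^{-k}$$
belong to $G$. The supports of $\sigma^{-k}a\sigma^k$ and $\tau^{-k}b\tau^k$ meet only in the balls of $\mathcal B$, where these maps agree with $a_k$ and $b_k$. Therefore
$$[a_k,b_k]=[\sigma^{-k}a\sigma^k,\ \tau^{-k}b\tau^k].$$
Define $a'$ and $b'$ in the same way. The six elements are $\sigma,\tau,a,b,a',b'$. ∎

**Proposition 6.2.** *There is $C_1$, depending only on $n$, with the following property. Let $(K_k)$ be a sequence of compact sets such that every compact set lies in $K_k$ for all large $k$. If $g_k\in\mathcal P\cup G(M\smallsetminus K_k)$ for each $k$, then there is $S\subset G$ with $|S|\le12n+25$ and $g_k\in S^{C_1k}$ for all $k$.*

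*Proof.* Factor each $g_k\notin\mathcal P$ by Proposition 5.3. The tubes used for a single $g_k$ form a locally finite family and miss $K_k$. So the tubes used for all the $g_k$ together form a locally finite family $T_1,T_2,\dots$, although they may intersect.

Choose disjoint cores for these tubes inductively. The cores of $T_1,\dots,T_{i-1}$ are finitely many smooth arcs. Their intersections with $T_i$ project to a null subset of $\mathbb D^{n-1}$, because $n-1\ge2$. Any interior point outside that subset gives a suitable core of $T_i$.

The chosen cores are disjoint and locally finite, so they have neighborhoods forming a single ball system $\mathcal B_{n+1}$. By Lemma 5.2, every tubular factor of every $g_k$ lies in $\mathcal P^2\,G[\mathcal B_{n+1}]\,\mathcal P^2$. Hence each $g_k$ is a product of at most $C=(4n+5)C_0$ elements of
$$G[\mathcal B_0]\cup\dots\cup G[\mathcal B_{n+1}].$$

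For each of these $n+2$ groups, list the factors belonging to it in order of $k$, and apply Lemma 6.1. The factors of $g_k$ occur among the first $Ck$ terms of the lists. So $g_k$ has length at most $C(16Ck+8)$ in the resulting $6(n+2)$ generators. Let $S$ consist of these generators, their inverses and the identity. ∎

*Proof of Theorem 2.* Fix an exhaustion $(K_k)$ of $M$ by compact sets. Let $\mathcal U_k$ be the admissible cover consisting of $M\smallsetminus K_k$ and the interiors of the basic balls that meet $K_k$. Each generator in the definition of $\|\cdot\|_{\mathcal U_k}$ lies in $\mathcal P\cup G(M\smallsetminus K_k)$.

(1) By (2.2), the $k$th term of a sequence in $G/G_c(M)$ has a representative in $G(M\smallsetminus K_k)$. Apply Proposition 6.2.

(2) Given a sequence $(g_k)$, choose positive integers $l_k\ge\|g_k\|_{\mathcal U_k}$. Write $g_k$ as a product of $l_k$ elements of $\mathcal P\cup G(M\smallsetminus K_k)$. List all these factors in order of $k$, and apply Proposition 6.2 with each $K_k$ repeated $l_k$ times. We obtain $S$ with $|S|\le12n+25$ and
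$$g_k\in S^{w_k},\qquad w_k=C_1\,l_k\,(l_1+\dots+l_k).\tag{6.1}$$
In particular, the sequence lies in a finitely generated subgroup.

(3) Let $\ell$ be a length function. If $\ell$ were unbounded on $\mathcal P\cup G(M\smallsetminus K_k)$ for every $k$, we could choose $g_k$ in this set with $\ell(g_k)>k^2$. But Proposition 6.2 gives $\ell(g_k)\le C_1k\max_S\ell$, a contradiction. So $\ell$ is bounded on one of these sets, and is therefore at most a multiple of the corresponding $\|\cdot\|_{\mathcal U_k}$.

(4) Strong distortion implies strong boundedness, which implies that every $\|\cdot\|_{\mathcal U}$ is bounded. Conversely, if these norms are bounded, then the integers $l_k$ in (6.1) can be chosen independently of the sequence. So $G$ is strongly distorted. ∎

**Proposition 6.3.** *Under either hypothesis of Lemma 3.5, $G$ is strongly distorted.*

*Proof.* By Theorem 2(4), it is enough to bound $\|\cdot\|_{\mathcal U}$ for a given admissible $\mathcal U$. The basic balls were arbitrary, so by Lemma 2.1 we may take each of them to lie in a member of $\mathcal U$. Then $\|\cdot\|_{\mathcal U}\le(n+1)|\mathcal U|$ on $\mathcal P$.

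By (2.2), $G=G_c(M)\,G(U_\infty)$. By Proposition 5.3, it therefore remains to bound $\|f\|_{\mathcal U}$ for a tubular element $f$ with finitely many tubes.

Choose a core in each tube. Lemma 3.5 gives $u$ with $\|u\|_{\mathcal U}\le C$ that carries each core into a member of $\mathcal U$. Choose disjoint open neighborhoods $V_i$ of the cores such that each $u(V_i)$ lies in a member of $\mathcal U$, and take $\theta$ from Lemma 5.2. Then
$$(u\theta)f(u\theta)^{-1}\in\textstyle\prod_iG_c(u(V_i)),$$
so this conjugate has norm at most $|\mathcal U|$. Hence $\|f\|_{\mathcal U}\le2C+(4n+5)|\mathcal U|$. ∎

*Proof of Theorem 1.* The implication (1)⇒(2) holds for every group. Lemma 3.4 gives (2)⇒(3), and Proposition 6.3 gives (3)⇒(1). ∎

*Proof of Theorem 3.* For $n\ge4$, this is a case of Corollary 1.2(1). A contractible open 3-manifold is an increasing union of handlebodies, by McMillan's theorem [Mc] together with the Poincaré conjecture, proved by Perelman. So Proposition 6.3 applies when $n=3$ as well. ∎
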